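# Isometric realization of Whitney metrics: convergence, smooth existence and smooth counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda, Naokawa, Umehara and Yamada showed that every Whitney metric is induced by a cross cap in $\mathbb R^3$ at the level of formal power series. They asked whether an actual realization exists. We prove that their series converge for analytic data, so the answer is yes for real analytic metrics. For $C^\infty$ metrics we prove that the answer is yes in the hyperbolic case and, in general, no in the elliptic case.

## 1. Introduction

We work with germs at the origin of the $(u,v)$-plane and put $r=\sqrt{u^2+v^2}$. *Smooth* means $C^\infty$, and *flat* means vanishing to infinite order at $0$. Let

$$f_*=(u,\;uv,\;z_*),\qquad z_*=\tfrac12(a_{20}u^2+2a_{11}uv+a_{02}v^2),\qquad a_{02}>0 .$$

By [2, Theorem 4.11], a *Whitney metric* has, at a singular point, coordinates in which

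$$g=df_*\cdot df_*+O(r^3). \tag{1}$$

Conversely, every smooth symmetric tensor of this form is a Whitney metric near $0$, so (1) may serve as the definition. We call such coordinates *adapted* and fix them. If $g$ is analytic they can be taken analytic, since only the 3-jet of the coordinate change matters.

The Gaussian curvature satisfies

$$(\det g)^2K=a_{02}(a_{20}u^2-a_{02}v^2)+O(r^3). \tag{2}$$

As for cross caps, we call $g$ *hyperbolic* if $a_{20}<0$ and *elliptic* if $a_{20}>0$. A *realization* of $g$ is a map germ $f$ into $\mathbb R^3$ with $df\cdot df=g$. A smooth realization is automatically a cross cap (Lemma 1).

### Previous results

The best general result is due to Honda, Naokawa, Umehara and Yamada. It is Theorem 1.10 of [1], in the precise form given by Proposition 1.16 and Lemma 1.17 there.

**Theorem 0 ([1]).** *For each $b\in t^3\mathbb R[[t]]$ there is exactly one triple of formal series $x=u+O(r^2)$, $y=v+O(r^2)$, $z=z_*+O(r^3)$ such that*

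$$f_b=(x,\;xy+b(y),\;z)$$

*satisfies $df_b\cdot df_b=g$ as formal series. Moreover $x=u+O(r^4)$.*

The series $b$ is the *characteristic function*, and a cross cap with $b=0$ is called *normal*. By Borel's theorem, Theorem 0 realizes $g$ up to a flat error.

The paper [1] leaves convergence open. It asks whether every Whitney metric has a realization, and whether every cross cap can be isometrically deformed into a normal one. The analytic realization problem is posed again in [4, §5].

Explicit isometric deformations of special cross caps were found in [3]. For a class of analytic metrics with an isolated degeneracy, Enciso and Kamran [5] obtained ramified embeddings, defined on a finite branched cover of a punctured neighbourhood.

### New results

**Theorem A.** *Let $g$ be a real analytic Whitney metric.*

1. *If $b$ converges, then $x,y,z$ converge. Thus $f_b$ is an analytic cross cap realizing $g$, with characteristic function $b$.*
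2. *Every analytic realization of $g$ is congruent, by an isometry of $\mathbb R^3$, to $f_b$ for exactly one convergent $b$.*
3. *If $b_0,b_1$ converge, then $f_{(1-\lambda)b_0+\lambda b_1}$ is jointly analytic in $(\lambda,u,v)$ near $[0,1]\times\{0\}$.*

**Corollary.** *Every analytic cross cap admits an analytic isometric deformation into a normal cross cap. Every formal isometry between analytic Whitney metric germs converges.*

**Theorem B.** *Let $g$ be a smooth hyperbolic Whitney metric. For every $b\in t^3\mathbb R[[t]]$ there is a smooth realization of $g$ with Taylor series $f_b$.*

**Theorem C.** *Let $g$ be a smooth elliptic Whitney metric on a closed disc centred at $0$. Let $\mathcal F$ be the Fréchet space of smooth symmetric 2-tensors on this disc that are flat at $0$. The set of $h\in\mathcal F$ for which the germ $g+h$ has a smooth realization is meagre. In particular, there are smooth Whitney metrics with no smooth realization on any neighbourhood of the singular point.*

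So the realization problem of [1] has a positive answer in the analytic category and a negative answer in the smooth category. We make no claim about smooth, non-analytic metrics with $a_{20}=0$.

A smooth Riemannian metric with no smooth local isometric immersion into $\mathbb R^3$ was recently announced in [6]. Its curvature vanishes to infinite order at the bad point. By (2), this cannot happen near the singular point of a Whitney metric. The obstruction in Theorem C comes instead from the two sectors where $K>0$, which must produce the same Taylor series at their common vertex.

Several classical ideas are used:

- Janet's use of the Gauss equation, and the Rozhdestvenskii–Poznyak equations for asymptotic directions (see [7]);
- Banach algebras of majorant type, as in the Goursat problem [8];
- Friedrichs' multiplier method [9];
- Baire category as a route to non-solvability, as in Lewy [10].

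Auxiliary notation is local to each section.

## 2. Preliminaries

**Lemma 1.** *After composition with an isometry of $\mathbb R^3$, every smooth realization $f$ of (1) satisfies $f=f_*+O(r^3)$. In particular it is a cross cap.*

*Proof.* We have $|f_u(0)|=1$ and $f_v(0)=0$. The products $f_{ij}\cdot f_k$ are the Christoffel symbols of the first kind of $g$. Hence the values at $0$ of $f_{ij}\cdot f_u$ and of $\partial_l(f_{ij}\cdot f_v)$ are the same as for $f_*$. The latter value is $f_{ij}(0)\cdot f_{vl}(0)$.

So $f_u,f_{uv},f_{vv}$ have the same Gram matrix at $0$ as for $f_*$, and they form a basis. The products of $f_{uu}(0)$ with this basis also agree with those for $f_*$. This proves the first assertion. The second is Whitney's criterion. ∎

For a tensor $h=E\,du^2+2F\,du\,dv+G\,dv^2$ put

$$S(h)=F_{uv}-\tfrac12E_{vv}-\tfrac12G_{uu}.$$

For scalar or vector functions $\phi,\psi$, direct differentiation gives

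$$S(2\,d\phi\cdot d\psi)=\phi_{uu}\cdot\psi_{vv}+\phi_{vv}\cdot\psi_{uu}-2\phi_{uv}\cdot\psi_{uv}. \tag{3}$$

## 3. Proof of Theorem A

We rescale the formal solution with a parameter $\varepsilon$ and apply the following lemma.

**Lemma 2.** *Let $\mathcal X,\mathcal Y$ be complex Banach spaces, and let $\Psi$ be a holomorphic map from a neighbourhood of $(0,U_0)\in\mathbb C\times\mathcal X$ to $\mathcal Y$. Suppose that $L=\partial_U\Psi(0,U_0)$ satisfies $\|V\|\le C\|LV\|$ for all $V$. Then every formal solution $U=\sum_{n\ge0}U_n\varepsilon^n$ of $\Psi(\varepsilon,U)=0$ converges.*

*Proof.* Put $V=U-U_0$. The equation reads

$$LV=-{\sum}'\varepsilon^j\Psi_{jk}(V,\dots,V),$$

where the sum omits $(j,k)=(0,0),(0,1)$. By Cauchy's estimates and polarization, the $k$-linear maps $\Psi_{jk}$ have norm at most $M\rho^{-j-k}$ for some $M,\rho>0$. By induction on $n$, the series $\sum_{n\ge1}\|U_n\|\varepsilon^n$ is majorized by the solution of

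$$\mu=CM{\sum}'\rho^{-j-k}\varepsilon^j\mu^k,\qquad \mu(0)=0.$$

This solution converges by the scalar implicit function theorem. ∎

### 3.1. Norms

For $\phi=\sum\phi_{kl}u^kv^l$ with complex coefficients, and $i=0,1$, put

$$\|\phi\|_i=\sum_{k,l}(1+k+l)^i\binom{k+l}{k}^{-1}|\phi_{kl}|.$$

Let $A^i$ be the space of series of finite norm. The weights are submultiplicative, so both spaces are Banach algebras. Their norms dominate the supremum on $\{|u|+|v|\le1\}\subset\mathbb C^2$. Restriction to $u=0$ is bounded, and so are $\partial_u,\partial_v:A^1\to A^0$.

Comparing coefficients gives, when $\phi(0)=0$,

$$\|\phi\|_1\le2\|\phi_u\|_0+\|\phi(0,\cdot)\|_1,\qquad \|\phi\|_1\le2\|u\phi_u+2v\phi_v\|_0. \tag{4}$$

If in addition $\phi$ depends only on $v$, then

$$\|\phi\|_1\le 2\|\phi'\|_0=2\|v\phi'\|_0,\qquad \|\phi\|_1\le\|v\phi\|_1. \tag{5}$$

### 3.2. Rescaling

Write $f_b=(f_1,f_2,f_3)$ and $a=a_{02}$. Let $\kappa$ be the coefficient of $v^3$ in $z$. The coefficient of $v^3$ in $g_{22}$ is $6a\kappa$, so $\kappa$ does not depend on $b$.

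A superscript $\varepsilon$ denotes pull-back by $(u,v)\mapsto(\varepsilon^3u,\varepsilon^2v)$. By Theorem 0,

$$f_1^\varepsilon=\varepsilon^3u+\varepsilon^8W_1,\qquad f_2^\varepsilon=\varepsilon^5uv+\varepsilon^6W_2,\qquad f_3^\varepsilon=\varepsilon^4Z+\varepsilon^7W_3 .$$

Here $W_i\in\mathbb R[u,v][[\varepsilon]]$, $W_i=O(r^3)$, and

$$Z=\tfrac a2v^2+\varepsilon a_{11}uv+\varepsilon^2\left(\tfrac12a_{20}u^2+\kappa v^3\right).$$

Put $J=\frac12\operatorname{diag}(\varepsilon^5,\varepsilon,\varepsilon^3)$ and $m=(u,uv,Z)+JW$. The metric equation becomes

$$2\,dm\cdot dW=H,\qquad H:=\varepsilon^{-11}\left(g^\varepsilon-\varepsilon^6du^2-\varepsilon^{10}d(uv)^2-\varepsilon^8dZ^2\right). \tag{6}$$

This formal identity shows that the bracket is divisible by $\varepsilon^{11}$. Since $g$ is analytic, $H$ is therefore holomorphic for $|u|,|v|<4$ and small $|\varepsilon|$.

The series $b$ enters through a boundary condition. The formal curve $x+b'(y)=0$ is a graph $u=\gamma(v)$ with $\gamma=O(v^2)$. Since $df_2=y\,dx+(x+b'(y))\,dy$, at the points of this curve we have

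$$\partial_uf_2=y\,\partial_uf_1,\qquad \partial_vf_2=y\,\partial_vf_1,\qquad f_1=-b'(y). \tag{7}$$

We straighten the curve and treat it as an unknown. Put

$$\eta(v)=\varepsilon^{-4}\gamma(\varepsilon^2v),\qquad \Phi(u,v)=(u+\varepsilon\eta(v),v),\qquad P=W_u\circ\Phi,\qquad Q=W_v\circ\Phi .$$

Then $U=(P,Q,\eta)$ is a formal series in $\varepsilon$ whose coefficients are polynomials vanishing at $0$.

After composition with $\Phi$, the derivative $\partial_u$ is unchanged and $\partial_v$ becomes $D=\partial_v-\varepsilon\eta'\partial_u$. The vectors $m_u,m_v$ become

$$p=(1,\,v,\,Z_u\circ\Phi)+JP,\qquad q=(0,\,u+\varepsilon\eta,\,Z_v\circ\Phi)+JQ .$$

From (6), (3) and the symmetry of second derivatives we obtain

$$\begin{aligned}
\Psi_1&:=p\cdot P-\tfrac12H_{11}\circ\Phi=0,\\
\Psi_2&:=p\cdot Q+q\cdot P-H_{12}\circ\Phi=0,\\
\Psi_3&:=q\cdot Q-\tfrac12H_{22}\circ\Phi=0,\\
\Psi_4&:=p_u\cdot DQ+Dq\cdot P_u-2\,Dp\cdot DP-S(H)\circ\Phi=0,\\
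\Psi_5&:=Q_u-DP=0.
\end{aligned}$$

By the first identity in (7), $y^\varepsilon\circ\Phi=\varepsilon^2T$ on $u=0$, where

$$T=\frac{v+\varepsilon P_2}{1+\varepsilon^5P_1}.$$

The second identity, and the derivative of the third along the curve, give

$$\begin{aligned}
\Psi_6&:=\left[\eta+Q_2-\varepsilon^4TQ_1\right]_{u=0}=0,\\
\Psi_7&:=\left[\eta'+\varepsilon^4(\varepsilon\eta'P_1+Q_1)+\partial_v\left(\varepsilon^{-4}b'(\varepsilon^2T)\right)\right]_{u=0}=0 .
\end{aligned}$$

Let $\mathcal X\subset(A^1)^7$ consist of the triples $(P,Q,\eta)$ that vanish at $0$ and have $\eta$ independent of $u$. We measure $\Psi_1,\Psi_2,\Psi_3,\Psi_6$ in $A^1$, and $\Psi_4,\Psi_5,\Psi_7$ in $A^0$. This defines $\mathcal Y$.

On any ball of $\mathcal X$, the map $\Psi$ is bounded and holomorphic for sufficiently small $|\varepsilon|$. This follows from the algebra property and three observations:

- Only first derivatives of the unknowns occur, and only in components measured in $A^0$.
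- Substitution of $\Phi$ into $H$ and $S(H)$ converges in $A^1$, because $\|u\|_1=\|v\|_1=2$.
- The function $\varepsilon^{-4}b'(\varepsilon^2T)$ is holomorphic, because $b'$ converges and $b'(t)=O(t^2)$.

### 3.3. The linear estimate

At $\varepsilon=0$ we have $p=(1,v,0)$, $q=(0,u,av)$ and $T=v$. So $\Psi(0,\cdot)$ is affine. Its linear part $LU=(e_1,\dots,e_7)$ is

$$e_1=P_1+vP_2,\qquad e_2=Q_1+vQ_2+uP_2+avP_3,\qquad e_3=uQ_2+avQ_3,$$

$$e_4=a\,\partial_uP_3-2\,\partial_vP_2,\qquad e_5=Q_u-P_v,\qquad e_6=\eta+Q_2(0,\cdot),\qquad e_7=\eta'.$$

We bound the $A^1$ norm of each unknown by $C\|LU\|$, using (4) and (5).

1. The equation for $e_7$ bounds $\eta$. Then $e_6$ bounds $Q_2(0,\cdot)$.
2. The identity
$$(u\partial_u+2v\partial_v)P_2=\partial_ue_2-\partial_ve_1-(1,v,0)\cdot e_5-ve_4$$
bounds $P_2$. Then $e_1$ bounds $P_1$.
3. Now $e_5$ bounds $\partial_uQ_2$ in $A^0$. With step 1, this bounds $Q_2$.
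4. On $u=0$ we have $av\,\partial_vP_3=\partial_ue_3-Q_2-av\,(e_5)_3$, which bounds $P_3(0,\cdot)$. Also $e_4$ bounds $\partial_uP_3$ in $A^0$. This bounds $P_3$.
5. On $u=0$ we have $avQ_3=e_3$. Also $e_5$ bounds $\partial_uQ_3$ in $A^0$. This bounds $Q_3$.
6. Finally, $e_2$ bounds $Q_1$.

By Lemma 2, the series $P,Q,\eta$ converge. Hence $W_u$ and $W_v$ are convergent series in $(\varepsilon,u,v)$. Fixing a small $\varepsilon>0$ shows that $f_b$ and $\gamma$ converge.

### 3.4. Completion of the proof

*Part 1.* It remains to treat $y$. By (7), $y_0(v)=y(\gamma(v),v)$ converges. Put $\xi=u-\gamma(v)$ and write

$$y=y_0+\xi y_1,\qquad x+b'(y_0)=\xi x_1,\qquad b(t+\tau)=b(t)+b'(t)\tau+\tau^2B(t,\tau).$$

Here $x_1$ and $B$ converge, $x_1(0)=1$ and $B(0,0)=0$. We have

$$\xi^{-2}\left(f_2-xy_0-b(y_0)\right)=x_1y_1+y_1^2B(y_0,\xi y_1).$$

The left side is a convergent power series. At the origin, the derivative of the right side with respect to $y_1$ is $1$. So $y_1$ converges by the implicit function theorem.

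*Part 2.* By Lemma 1 we may assume $f=f_*+O(r^3)$. Put $x=f_1$ and $z=f_3$. The equation $f_2=xy+b(y)$ has a formal solution with $y=v+O(r^2)$ and $b=O(t^3)$. Indeed, in degree $n\ge3$ it prescribes $u\,y^{(n-1)}+b^{(n)}(v)$, where superscripts denote homogeneous parts. Thus $f=f_b$ by Theorem 0.

The function $f_2-tf_1=x(y-t)+b(y)$ has a nondegenerate critical point that depends analytically on $t$. Formally this point is $x=-b'(t)$, $y=t$, and the critical value is $b(t)$. So $b$ converges and is determined by $f$. An isometry taking one $f_b$ to another fixes the 2-jet $f_*$, so it is the identity. This proves uniqueness.

*Part 3.* Take $b=(1-\lambda)b_0+\lambda b_1$. Then $\Psi$ is affine in $\lambda$, and $L$ is injective and independent of $\lambda$. By induction, each $U_n$ is a polynomial in $\lambda$. The formal equations therefore hold for complex $\lambda$ too. The majorant in Lemma 2 is uniform for $|\lambda|\le2$, which gives joint analyticity. ∎

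*Proof of the Corollary.* The metric induced by a cross cap is a Whitney metric [2]. So the first assertion follows from parts 2 and 3 with $b_1=0$.

Now let $\varphi$ be a formal diffeomorphism with $\varphi^*g'=g$, and use adapted coordinates for $g'$. After a polynomial change of the source coordinates, $\varphi=\mathrm{id}+O(r^4)$. These coordinates are then adapted for $g$.

Let $(x',y',z')$ be the triple of Theorem 0 for $g'$ and $b=0$. Then $(x',y',z')\circ\varphi$ is the corresponding triple for $g$. Both triples converge, and $(x',y')$ is a local diffeomorphism. Hence $\varphi$ converges. ∎

## 4. Proof of Theorem B

Choose a smooth map $f^\circ$ with Taylor series $f_b$. Its metric $g^\circ$ differs from $g$ by a flat tensor. We will solve the Gauss–Codazzi equations for $g$ by a flat correction of the second fundamental form $B^\circ$ of $f^\circ$.

A function on the punctured disc has *order $p$* if its derivatives of order $k$ are $O(r^{p-k})$ for all $k$. By (1) and (2), $K<0$, and both the Christoffel symbols $\Gamma$ and $d\log|K|$ have order $-1$. They differ from those of $g^\circ$ by flat functions.

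### 4.1. The equations

Computing $\det(f^\circ_u,f^\circ_v,f^\circ_{ij})$ shows that $B^\circ$ is proportional to the smooth tensor

$$a_{20}u\,du^2-2a_{02}v\,du\,dv+a_{02}u\,dv^2+O(r^2).$$

Rescale $u$ by a positive constant so that the leading part is proportional to $-u\,du^2-2v\,du\,dv+u\,dv^2$. Put

$$v=r\cos\theta,\qquad u=r\sin\theta,\qquad s=\log r,\qquad e(\alpha)=\cos\alpha\,\partial_v+\sin\alpha\,\partial_u .$$

On $e(\alpha)$ this leading part equals $r\sin(\theta-2\alpha)$. By the implicit function theorem in $(r,\theta)$, the asymptotic directions of $f^\circ$ have angles

$$\alpha_1^\circ=\frac\theta2+\beta_1,\qquad \alpha_2^\circ=\frac{\theta+\pi}2+\beta_2\pmod\pi,$$

where $\beta_1,\beta_2$ are single-valued and have order $1$.

Given transverse fields $e_i=e(\alpha_i)$, define a symmetric tensor $B$ by

$$B(e_i,e_i)=0,\qquad B(e_1,e_2)=\mu:=\pm\sqrt{-K}\,\mathrm{vol}_g(e_1,e_2), \tag{8}$$

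with the same sign as for $B^\circ$. This tensor depends only on the two line fields, and it satisfies the Gauss equation.

Write $\nabla_{e_i}e_j=c_{ij}^ke_k$. Since $e_1\mu/\mu=\frac12e_1\log|K|+c_{11}^1+c_{12}^2$, we find

$$(\nabla_{e_1}B)(e_2,e_1)-(\nabla_{e_2}B)(e_1,e_1)=\mu\left(\tfrac12e_1\log|K|+2c_{21}^2\right).$$

The same holds with the indices exchanged. So the Codazzi equations are equivalent to

$$e_2(\alpha_1)=H(\alpha_1,\alpha_2),\qquad e_1(\alpha_2)=H(\alpha_2,\alpha_1), \tag{9}$$

where, with the convention $\det(e(\alpha),e(\beta))=\sin(\beta-\alpha)$,

$$H(\alpha,\beta)=-\det\big(e(\alpha),\Gamma(e(\alpha),e(\beta))\big)-\tfrac14\sin(\beta-\alpha)\;e(\alpha)\log|K| .$$

Set $\alpha_1=\alpha_1^\circ+U_2$ and $\alpha_2=\alpha_2^\circ+U_1$, with $U$ single-valued. After multiplication by $r$, (9) takes the form

$$X_iU_i=F_i(x,U),\qquad X_i=\cos(\alpha_i-\theta)\,\partial_s+\sin(\alpha_i-\theta)\,\partial_\theta, \tag{10}$$

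where $x=(s,\theta)$. All derivatives of the coefficients with respect to $(x,U)$ are bounded. Moreover $F_i(x,0)$ is flat, because $\alpha^\circ$ solves (9) for $g^\circ$.

The pair $(X_i,F_i)$ is defined up to a common sign. We fix the sign by taking $-\pi<\theta<\pi$ for $i=1$, and $0<\theta<2\pi$ for $i=2$. Let $\ell_i$ be the ray along which we have cut.

### 4.2. Characteristics

Put $\tau=r+|u|$ and $\mathcal D=\{0<\tau<\tau_0\}$. Take $\tau_0\le1/8$ so small that $|\beta_i|\le1/8$ on $\mathcal D$, and suppose $|U_i|\le1/8$. Then $X_i$ is uniformly transverse to $\ell_i$ and points away from it on both sides.

If $\beta=U=0$, then $e_i\tau=|\cos(\theta/2)|+|\sin(\theta/2)|\ge1$. Changing the angle by at most $1/4$ changes this by at most $1/2$. Hence $X_i\log\tau\ge1/4$ almost everywhere along each integral curve. The backward integral curve $x(t)$ from $x\in\mathcal D$ therefore satisfies

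$$\tau(x(t))\le\tau(x)\,e^{-|t|/4}. \tag{11}$$

It either reaches $\ell_i$ at a time $t_*\le0$, or exists for all $t\le0$. In the second case put $t_*=-\infty$.

For $U=O(\tau)$, define $w=\mathcal TU$ by

$$w_i(x)=\int_{t_*}^0F_i\big(x(t),U(x(t))\big)\,dt .$$

### 4.3. A fixed point

With derivatives taken in $(s,\theta)$, put

$$[U]_k=\sum_{i}\sum_{|\nu|\le k}\lambda_k^{k-|\nu|}|\partial^\nu U_i|,$$

$$\mathcal K=\left\{U\in C^\infty(\mathcal D;\mathbb R^2):\ [U]_k\le A_k\tau^{N_k}\text{ for all }k\ge1\right\}.$$

We will choose $\lambda_k\ge1$, $N_k\ge k$ and $A_k$ inductively, with $A_1=1$, so that $\mathcal T\mathcal K\subset\mathcal K$.

First multiply $F_i$ by $\chi(s+j)$, where $\chi$ is a fixed smooth function equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The resulting $w$ vanishes near the origin. It is smooth by (11), transversality and smooth dependence for ODEs. This includes the points of $\ell_i$, where $w_i$ solves a noncharacteristic Cauchy problem with zero data.

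The estimates below are uniform in $j$, and the integrals converge pointwise as $j\to\infty$. So smoothness and the estimates pass to the original $w$.

Suppose that the steps before $k$ are complete, and let $U\in\mathcal K$. The derivatives of $U$ up to order $\max(1,k-1)$ then have known bounds. For $k\ge2$, so do the first derivatives of $w$. Differentiating $X_iw_i=F_i$ gives, for $|\nu|\le k$,

$$|X_i\partial^\nu w_i|\le C_k\sum_{|\nu'|\le|\nu|}\left(|\partial^{\nu'}w_i|+|\partial^{\nu'}U|\right)+O(\tau^\infty).$$

Here we used that $F_i(x,0)$ is flat and that derivatives of $U$ of order $k$ occur linearly. In the commutator with $X_i$, they multiply only first derivatives of $w_i$.

On $\ell_i$ we have $w_i=0$. Solving the equation for $\partial_\theta w_i$ and differentiating repeatedly gives

$$|\partial^\nu w_i|\le C_k\sum_{|\nu'|<|\nu|}|\partial^{\nu'}U|+O(\tau^\infty)\qquad\text{on }\ell_i .$$

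The error terms are uniform in $U$. After enlarging $C_k$, independently of $\lambda_k,N_k,A_k$, we obtain

$$\left|\tfrac d{dt}[w_i]_k\right|\le C_k\left([w_i]_k+[U]_k\right)+O(\tau^\infty)$$

along characteristics, and

$$[w_i]_k\le C_k\lambda_k^{-1}[U]_k+O(\tau^\infty)\qquad\text{on }\ell_i.$$

For $N_k>4C_k$, Gronwall's inequality and (11) yield

$$[w_i]_k\le\left(\frac{C_kA_k}{\lambda_k}+\frac{C_kA_k}{N_k/4-C_k}+C_k'\tau_0\right)\tau^{N_k}.$$

The constant $C_k'$ depends on $\lambda_k$ and $N_k$ but not on $A_k$. Neither $C_k$ nor $C_k'$ increases when $\tau_0$ decreases.

Choose $\lambda_k$ and $N_k$ so that the first two terms sum to at most $A_k/4$. Then arrange $C'_k\tau_0\le A_k/4$, by shrinking $\tau_0$ if $k=1$ and by enlarging $A_k$ if $k\ge2$. Summing over $i$ proves $\mathcal T\mathcal K\subset\mathcal K$.

The set $\mathcal K$ is nonempty, convex and compact in $C^\infty(\mathcal D;\mathbb R^2)$. Suppose that $U^n\to U$ and $\mathcal TU^n\to w$ in $\mathcal K$. Then $w_i$ solves the transport equation associated with $U$, vanishes on $\ell_i$, and is $O(\tau)$. Integration along characteristics gives $w=\mathcal TU$. Thus $\mathcal T$ is continuous.

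The Schauder–Tychonoff theorem now gives a fixed point $U$. It solves (10), and it is flat because $N_k\to\infty$.

### 4.4. Integration across the singular point

The tensor $B$ in (8) satisfies the Gauss–Codazzi equations for $g$ on $\mathcal D$, and $B-B^\circ$ is flat.

Apply Gram–Schmidt to $\partial_u,\partial_v$. Let $\omega=(\omega^1,\omega^2,0)^{\mathsf T}$ be the resulting coframe for $g$, and let $\Omega$ be the $\mathfrak{so}(3)$-valued Gauss–Weingarten form of $(g,B)$. Then

$$d\Omega+\Omega\wedge\Omega=0,\qquad d\omega+\Omega\wedge\omega=0.$$

For $f^\circ$ we have the corresponding forms $\omega^\circ,\Omega^\circ$, and a frame $R^\circ$ with $df^\circ=R^\circ\omega^\circ$ and $dR^\circ=R^\circ\Omega^\circ$. All derivatives of these objects grow at most like powers of $1/r$. The differences $\omega-\omega^\circ$ and $\Omega-\Omega^\circ$ vanish to infinite order.

Hence $\Theta=R^\circ(\Omega-\Omega^\circ)(R^\circ)^{-1}$ extends smoothly over the origin and vanishes there to infinite order. It is a gauge transform of $\Omega$, so $d\Theta+\Theta\wedge\Theta=0$. On a full disc, solve $dT=T\Theta$ with $T(0)=I$. Then $T-I$ is flat, and $R=TR^\circ$ satisfies $dR=R\Omega$.

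The form $R\omega-df^\circ$ is closed and flat. So it equals $d\phi$ for a flat map $\phi$. The map $f=f^\circ+\phi$ satisfies $df=R\omega$, and therefore $df\cdot df=g$. ∎

## 5. Proof of Theorem C

Put $c=a_{20}/a_{02}>0$. We show that a $C^3$ bound on a realization controls every Taylor coefficient of its third component, using only the metric in $u<0$. We then contradict this by perturbing the metric in $u>0$.

In this section, $\phi=O(r^p)$ means $|\phi|+r|\nabla\phi|\le Cr^p$.

### 5.1. The Darboux equation

Brioschi's formula expresses $\mathcal B(\gamma)=(\det\gamma)^2K_\gamma$ as a polynomial in the coefficients $E,F,G$ of $\gamma$, their first derivatives, and $S(\gamma)$. So $\mathcal B$ is defined for all symmetric tensors.

It vanishes on $df_1^2+df_2^2$. This is clear where $(f_1,f_2)$ is a local diffeomorphism, and hence it is a polynomial identity in the jets of $f_1,f_2$. Thus the third component $z$ of any realization of $g$ satisfies

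$$\mathcal E(g,z):=-a_{02}^{-1}\,\mathcal B(g-dz^2)=0 .$$

By (3), $\mathcal E$ involves only first and second derivatives of $z$.

As a polynomial in $\gamma-du^2$ and its derivatives, $\mathcal B=\mathcal B_2+\mathcal B_3$, where

$$\mathcal B_2=G\,S(\gamma)-\tfrac12G_v\left(F_u-\tfrac12E_v\right)+\tfrac14G_u^2 . \tag{12}$$

The part $\mathcal B_3$ is cubic, and each of its terms carries two derivatives in total.

Linearize $\mathcal B_2$ at $du^2+d(uv)^2$ in the direction $-2\,dz_*\,d\zeta$. At this tensor, $G=u^2$, $S=-1$ and $F_u-\frac12E_v=0$. The variation is $u^2\delta S-\delta G+u\,\delta G_u$, where

$$\delta G=-2(a_{11}u+a_{02}v)\zeta_v,\qquad \delta S=-(a_{02}\zeta_{uu}-2a_{11}\zeta_{uv}+a_{20}\zeta_{vv}).$$

It equals $-a_{02}L_0\zeta$, with

$$L_0=u^2\partial_u^2+2uv\,\partial_u\partial_v+cu^2\partial_v^2-2v\,\partial_v .$$

In each half-plane $\pm u>0$ use the coordinates $s=\log|u|$ and $t=v/(\sqrt c\,u)$. Then

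$$L_0=\partial_s^2-\partial_s+\partial_t(1-t^2)\partial_t . \tag{13}$$

Now let $g$ range over a $C^\infty$-bounded family satisfying (1). Let $z,Z$ range over smooth functions with 2-jet $z_*$ and bounded $C^3$ norms. Integrating the linearization along the segment from $Z$ to $z$ gives

$$\mathcal E(g,z)-\mathcal E(g,Z)=(L_0+R)(z-Z). \tag{14}$$

Along this segment, $\gamma$, its first derivatives and $S(\gamma)$ differ from their model values by $O(r^3)$, $O(r^2)$ and $O(r)$ respectively. So, by (12) and the form of $\mathcal B_3$, the second-order coefficients of $R$ in $(u,v)$ are uniformly $O(r^3)$. Its first-order coefficients are uniformly $O(r^2)$, and it has no term of order zero.

Consequently, in the coordinates $(s,t)$ with $|t|\le2$, the coefficients of $R$ and their first derivatives are bounded by $Ce^s$.

### 5.2. A weighted estimate

The operator (13) changes type at $t=\pm1$. On a slightly wider strip it satisfies an estimate that needs no boundary conditions and is stable under perturbation.

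**Lemma 3.** *Let $N\in\frac12+\mathbb Z$. There are $d\in(1,2)$ and $\delta,C>0$ with the following property on $\Sigma=\mathbb R\times[-d,d]$. Let $R$ be an operator of order at most two whose coefficients are real and have $C^1$ norm at most $\delta$. Then*

$$\|e^{-Ns}\zeta\|_{H^2(\Sigma)}\le C\,\|e^{-Ns}(L_0+R)\zeta\|_{H^1(\Sigma)}$$

*for every smooth real $\zeta$ such that $e^{-Ns}\zeta$ and its derivatives decay exponentially as $|s|\to\infty$.*

*Proof.* Put $W=e^{-Ns}\zeta$. Conjugation turns $L_0$ into

$$\Lambda=\partial_s^2+(2N-1)\partial_s+N(N-1)+\partial_t(1-t^2)\partial_t .$$

It turns $R$ into an operator of the same kind, with bound $C\delta$, which we again call $R$.

Fix $\lambda=1+8(2N-1)^2$ and require $\lambda(d^2-1)\le1/4$. The constants $C$ below do not depend on $d$. Unmarked norms are those of $L^2(\Sigma)$.

For $\kappa\in\{0,2\}$ put $\Lambda_\kappa=\Lambda-\kappa t\partial_t$. Integration by parts gives

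$$\begin{aligned}
-\int_\Sigma(\Lambda_\kappa V)(tV_t+\lambda V)
={}&\int_\Sigma\Big[(\lambda-\tfrac12)V_s^2-(2N-1)tV_sV_t\\
&\qquad+\Big(\tfrac{1+t^2}2+\lambda(1-t^2)+\kappa t^2\Big)V_t^2\Big]\\
&+\int_{\partial\Sigma}\Big[\tfrac d2V_s^2+\tfrac{d(d^2-1)}2V_t^2+\lambda(d^2-1)\operatorname{sgn}(t)\,VV_t\Big]+I,
\end{aligned}$$

where $|I|\le C\|V\|\,\|V\|_{H^1}$.

By the choice of $\lambda$ and $d$, the interior integrand is at least $\frac18|\nabla V|^2$. The boundary integrand is at least $\frac14(d^2-1)|\nabla V|^2-CV^2$. The trace inequality gives $\int_{\partial\Sigma}V^2\le C\|V\|\,\|V\|_{H^1}$.

To treat $R$, use the identity

$$2V_{ij}V_t=\partial_i(V_jV_t)+\partial_j(V_iV_t)-\partial_t(V_iV_j).$$

One integration by parts yields

$$\Big|\int_\Sigma(RV)(tV_t+\lambda V)\Big|\le C\delta\Big(\|V\|_{H^1}^2+\int_{\partial\Sigma}|\nabla V|^2\Big).$$

So, for $\delta$ small in terms of $d$,

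$$\|V\|_{H^1}\le C\left(\|(\Lambda_\kappa+R)V\|+\|V\|\right).$$

Apply this to $W$ and $W_s$ with $\kappa=0$, and to $W_t$ with $\kappa=2$. We have $\partial_t\Lambda W=\Lambda_2W_t-2W_t$, and the commutators with $R$ are bounded by $C\delta\|W\|_{H^2}$. We obtain

$$\|W\|_{H^2}\le C\left(\|(\Lambda+R)W\|_{H^1}+\|W\|\right). \tag{15}$$

It remains to remove the last term. On $|t|\le1$, take the Fourier transform in $s$ and expand in the Legendre polynomials $P_n(t)$. No boundary terms arise, since $1-t^2$ vanishes at $\pm1$. The operator $\Lambda$ acts as multiplication by

$$(N+i\xi-n-1)(N+i\xi+n),$$

which has modulus at least $1/4$. Hence

$$\|W\|_{L^2(|t|\le1)}\le4\|(\Lambda+R)W\|+C\delta\|W\|_{H^2}.$$

The trace inequality also gives

$$\|W\|_{L^2(1\le|t|\le d)}\le C(d-1)^{1/2}\|W\|_{H^1}.$$

Insert both bounds into (15). Taking first $d-1$ and then $\delta$ small proves the lemma. ∎

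We apply Lemma 3 to (14) as follows. Let $\vartheta(s)$ be a cutoff equal to $1$ for $s\le s_0-1$ and to $0$ for $s\ge s_0$. If $s_0$ is sufficiently negative, the coefficients of $R$ on $s\le s_0$ extend to $\Sigma$ with $C^1$ norm at most $\delta$. The lemma then applies to $\vartheta\zeta$, for any smooth $\zeta(u,v)$ vanishing to order greater than $N$ at the origin. The choice of $s_0$ depends only on $N$ and the bounds assumed for (14).

### 5.3. The category argument

For large integers $M$, let $\mathcal A_M$ be the set of $h\in\mathcal F$ such that $g+h$ has a smooth realization on $r\le1/M$ whose third component $z$ has 2-jet $z_*$ and satisfies $\|z\|_{C^3}\le M$. By Lemma 1, every $h$ for which $g+h$ is smoothly realizable lies in some $\mathcal A_M$. It suffices to show that each $\mathcal A_M$ is nowhere dense.

Suppose that the closure of $\mathcal A_M$ has an interior point. Adding this point to $g$, we may assume that it is $0$. Then, for some $n\ge3$, the closure contains every $h\in\mathcal F$ of sufficiently small $C^{n-1}$ norm.

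Put $\psi=e^{-(n+1)s}P_n(t)$. Since $P_n''\not\equiv0$, we can choose $\chi\in C_c^\infty(\mathbb R\times(-1,1))$ with

$$\iint\chi_{tt}\,\psi\,ds\,dt\ne0. \tag{16}$$

Take $\rho_j\downarrow0$, and define

$$k_j=\rho_j^n\,\chi(s-\log\rho_j,\,t)\,du^2\quad\text{on }u>0,\qquad k_j=0\quad\text{on }u\le0.$$

Then $k_j\in\mathcal F$ and $k_j\to0$ in $C^{n-1}$. So for large $j$ there are $h_j\in\mathcal A_M$ with $h_j-k_j\to0$ in $C^\infty$.

The tensors $g_j=g+h_j-k_j$ are bounded in $C^\infty$ and satisfy (1). Let $z_j$ be the third component of a realization of $g_j+k_j$ as in the definition of $\mathcal A_M$. Since $\mathcal E(g_j+k_j,z_j)=0$, the function $\sigma_j=\mathcal E(g_j,z_j)$ is supported in $\operatorname{supp}k_j$.

For $g_j-dz_j^2$ we have $G=u^2+O(r^3)$ and $G_v=O(r^2)$. Also $u^2\partial_v^2=c^{-1}\partial_t^2$. Adding $k_j$ changes $\mathcal B_3$ by $O(\rho_j^{n+2})$. So (12) gives

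$$\sigma_j=-\frac{\rho_j^n}{2a_{20}}\,\chi_{tt}(s-\log\rho_j,\,t)+O(\rho_j^{n+1}), \tag{17}$$

with the error measured in the $C^1$ norm in $(s,t)$.

Let $T_m$ denote the Taylor polynomial of degree $m$ at $0$. Suppose that $m\ge2$ and that $T_mz_j$ is bounded in $j$. Then (14) gives

$$(L_0+R_j)(z_j-T_mz_j)=\sigma_j-E_j,\qquad E_j:=\mathcal E(g_j,T_mz_j), \tag{18}$$

with uniform bounds on $R_j$.

The functions $E_j$ are bounded in $C^\infty$. Each vanishes to order $m+1$, by (18) and because $\sigma_j=0$ near $0$. Thus $E_j=O(r^{m+1})$ uniformly in $j$.

**Step 1: for every $m$, the polynomials $T_mz_j$ are bounded in $j$.**

This holds for $m=2$. Assume it for $m$. Let $\pi_j$ be the homogeneous Taylor term of $z_j$ of degree $m+1$, and let $|\pi_j|$ be the norm of its coefficient vector. Put $\zeta_j=z_j-T_mz_j-\pi_j$. Then

$$(L_0+R_j)\zeta_j=\sigma_j-(E_j+L_0\pi_j)-R_j\pi_j .$$

For each fixed $j$, this shows that $E_j+L_0\pi_j$ vanishes to order $m+2$. Since $L_0\pi_j$ is homogeneous of degree $m+1$, we get $E_j+L_0\pi_j=E_j-T_{m+1}E_j$. This is $O(r^{m+2})$ uniformly in $j$.

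On $u<0$ we have $\sigma_j=0$. There, uniformly in $j$,

$$(L_0+R_j)\zeta_j=(1+|\pi_j|)\,O(r^{m+2}).$$

Apply Lemma 3 to $\vartheta\zeta_j$ in this half-plane, with $N=m+\frac32$. The terms containing derivatives of $\vartheta$ are supported in a fixed compact set. They are bounded in $H^1$ by $C(1+|\pi_j|)$, because $\|z_j\|_{C^3}\le M$. Hence

$$\|e^{-Ns}\vartheta\zeta_j\|_{L^2}\le C(1+|\pi_j|).$$

Now take the $L^2$ norm of $\pi_j=(z_j-T_mz_j)-\zeta_j$ on $[s_1-1,s_1]\times[-1,1]$, where $s_1\le s_0-1$. This gives

$$e^{(m+1)s_1}|\pi_j|\le C+Ce^{(m+3/2)s_1}(1+|\pi_j|),$$

with $C$ independent of $j$ and $s_1$. A fixed, sufficiently negative $s_1$ shows that $|\pi_j|$ is bounded. This completes the induction.

**Step 2: a contradiction in $u>0$.**

By Step 1, we may use (18) with $m=n+1$. Put $w_j=\vartheta\cdot(z_j-T_{n+1}z_j)$ in the half-plane $u>0$. Then

$$(L_0+R_j)w_j=\sigma_j+q_j$$

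for large $j$. Here $q_j$ is supported in $s\le s_0$, and $|q_j|+|\nabla_{s,t}q_j|\le Ce^{(n+2)s}$.

Lemma 3 with $N=n+\frac12$, together with (17), gives

$$\|e^{-(n+1/2)s}w_j\|_{H^2}\le C\rho_j^{-1/2}. \tag{19}$$

The function $\psi$ is annihilated by the formal adjoint $\partial_s^2+\partial_s+\partial_t(1-t^2)\partial_t$ of $L_0$. Also $w_j$ and its derivatives are $O(e^{(n+2)s})$ as $s\to-\infty$. Integration by parts over $\mathbb R\times[-1,1]$ therefore gives $\iint\psi\,L_0w_j=0$, that is,

$$\iint\psi\,\sigma_j=\iint\psi\,R_jw_j-\iint\psi\,q_j .$$

By (16) and (17), the left side equals $c_0\rho_j^{-1}+O(1)$ with $c_0\ne0$. The last integral is bounded. The coefficients of $R_j$ are bounded by $Ce^s$, so Cauchy–Schwarz and (19) give

$$\Big|\iint\psi\,R_jw_j\Big|\le C\,\|e^{s/2}\|_{L^2(s\le s_0)}\,\|e^{-(n+1/2)s}w_j\|_{H^2}\le C\rho_j^{-1/2}.$$

Thus $|c_0|\rho_j^{-1}\le C\rho_j^{-1/2}$, which is false for large $j$.

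So every $\mathcal A_M$ is nowhere dense. By Baire's theorem, the tensors $h$ for which $g+h$ has no smooth realization are dense in $\mathcal F$. Each such $g+h$ satisfies (1), so it is a Whitney metric near $0$. ∎
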